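\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}

\title{\Large\bfseries Tur\'an densities of covering hypergraphs up to logarithmic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each fixed $r\ge3$, we determine $1-\pi(F)$ up to a polylogarithmic factor for every $r$-uniform hypergraph $F$ in which each pair of vertices lies in an edge. The answer is $1/D(F)$ for an explicit parameter $D(F)$, and it can be approximated to this accuracy in polynomial time. The upper bound on $\pi(F)$ holds for all hypergraphs. With no assumption on $F$, the same parameter determines the gap between its Lagrangian density and $1$, and the number of edges that must be removed from a complete hypergraph to destroy all copies of $F$, again up to logarithmic factors. The proof matches a nested random construction with an embedding argument based on short random lists.
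\end{abstract}

\section{Introduction}

Fix an integer $r\ge3$. By an \emph{$r$-graph} we mean a family $F$ of $r$-element subsets, called edges, of a finite vertex set $V(F)$. The number of edges is $|F|$, the subhypergraph induced on $U$ is $F[U]$, and $K_n^{(r)}$ is the complete $r$-graph on $n$ vertices. We write $[k]\coloneqq\{1,\ldots,k\}$. Logarithms are to base $2$, and implicit constants depend only on $r$.

Let $\ex(N,F)$ be the largest size of an $N$-vertex $r$-graph with no copy of $F$. The ratio $\ex(N,F)/\binom Nr$ converges as $N\to\infty$ by an argument of Katona, Nemetz, and Simonovits~\cite{KNS}, and its limit $\pi(F)$ is the \emph{Tur\'an density} of $F$.

For graphs, the Erd\H{o}s--Stone--Simonovits theorem~\cite{ESt,ESi} reads $1-\pi(F)=1/(\chi(F)-1)$. No such formula is known for $r\ge3$. See Keevash~\cite{KeevashSurvey} for a survey, and Jeong, Park, Im, Lee, and Yang~\cite{JPILY} for recent bounds on $\pi(K_4^{(3)})$. For large $F$, a natural first question is the order of magnitude of $1-\pi(F)$. De Caen~\cite{deCaen} and Sidorenko~\cite{Sid81} answered it for complete hypergraphs, where $1-\pi(K_n^{(r)})=\Theta(n^{-(r-1)})$.

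For an arbitrary $r$-graph with $m\ge2$ edges, Sidorenko~\cite{Sid89} proved $1-\pi(F)\ge1/(m-1)$, and Keevash~\cite{Keevash05} gained a lower-order term. Recently Chen, Hou, and Liu~\cite{CHL} proved
\begin{equation}\label{eq:CHL}
1-\pi(F)=\Omega\bigl(m^{-(r-1)/r}\bigr).
\end{equation}
Lu and Sz\'ekely~\cite{LS} showed that $1-\pi(F)=\Omega(1/\Delta)$ when $F$ has maximum degree $\Delta$. Complete hypergraphs attain the last two bounds, but for a given $F$ both can be wrong by a power. For example, the $3$-graph consisting of all triples through one of $n$ vertices has $1-\pi(F)=\Theta(1/n)$, while these bounds give $n^{-4/3}$ and $n^{-2}$.

We prove a general bound that is sharp, up to logarithmic factors, for each individual covering hypergraph. Here $F$ is \emph{covering} if every pair of its vertices lies in an edge. The covering graphs are exactly the cliques. For $r\ge3$ the class is much larger: it includes designs, projective geometries, stars, and almost all $r$-graphs, and its members may have very uneven degrees.

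The bound uses the following parameter. An \emph{ordered edge} of $F$ is a sequence $(v_1,\ldots,v_r)$ with $\{v_1,\ldots,v_r\}\in F$. Let $T$ be a nonempty set of ordered edges, and let $T_k$ be the set of their initial segments of length $k$. In particular, $T_0$ consists of the empty sequence. For $0\le k<j\le r$ and $\sigma\in T_k$, let $V_j(\sigma)$ be the set of vertices that occur in position $j$ in a member of $T$ beginning with $\sigma$. Put
\[
b_j\coloneqq\min_{\sigma\in T_{j-1}}|V_j(\sigma)|,
\qquad
a_{k,j}\coloneqq\max_{\sigma\in T_k}|V_j(\sigma)|,
\]
and define $w_0\coloneqq1$ and
\begin{equation}\label{eq:w}
w_j\coloneqq\max\Bigl\{w_{j-1},\ \min_{0\le k<j}w_ka_{k,j}\Bigr\}
\qquad\text{for }j\in[r].
\end{equation}
The \emph{nested density} of $F$ is
\[
D(F)\coloneqq\max_TD(T),
\qquad\text{where}\qquad
D(T)\coloneqq\frac{b_1b_2\cdots b_r}{w_r}.
\]
This is a ratio of edges to vertices in which the vertices are counted after thinning. The numerator is at most $|T|$. The number $w_j$ bounds how many vertices remain in position $j$ if only $w_k$ initial segments of each length $k<j$ are retained.

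\begin{theorem}\label{thm:main}
For every $r\ge3$ there is a constant $C$ such that every $r$-graph $F$ with $n$ vertices and at least one edge satisfies
\[
\pi(F)\le1-\frac1{D(F)(\log n)^C}.
\]
If $F$ is covering, then also
\[
\pi(F)\ge1-\frac{C(\log n)^r}{D(F)}.
\]
\end{theorem}

If $F$ is covering, then $D(F)\ge n-1$. To see this, form $T$ by extending each ordered pair of distinct vertices to a single ordered edge. Then $b_1=n$, $b_2=n-1$, and $w_r=n$. Hence Theorem~\ref{thm:main} gives
\[
1-\pi(F)=D(F)^{-1+o(1)}
\]
uniformly over covering $r$-graphs as $n\to\infty$.

We derive Theorem~\ref{thm:main} from a finite statement in which both bounds hold for all hypergraphs.

\begin{theorem}\label{thm:finite}
For every $r\ge3$ there is a constant $C$ such that, for every $r$-graph $F$ with $n$ vertices and at least one edge, and every $N\ge n(\log n)^C$,
\[
\frac1{D(F)(\log n)^C}\le1-\frac{\ex(N,F)}{\binom Nr}\le\frac{C(\log N)^r}{D(F)}.
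\]
The upper bound holds for all $N\ge n$.
\end{theorem}

Letting $N\to\infty$ gives the first inequality of Theorem~\ref{thm:main}. For the second, let $H$ be a largest $F$-free $r$-graph on $N=n^r$ vertices. A copy of a covering $r$-graph in a blow-up of $H$ cannot use two vertices from one class, so all blow-ups of $H$ are $F$-free. Since $D(F)\le n^{r-1}$ by \eqref{eq:basic} below,
\begin{equation}\label{eq:blowup}
\pi(F)\ge\frac{r!\,|H|}{N^r}
\ge\frac{|H|}{\binom Nr}-\frac{\binom r2}{N}
\ge1-O\left(\frac{(\log n)^r}{D(F)}\right).
\end{equation}

\emph{Remark.} The second inequality of Theorem~\ref{thm:main} needs some hypothesis on $F$. A complete $r$-partite $r$-graph with large parts has large nested density, but its Tur\'an density is $0$ by a theorem of Erd\H{o}s~\cite{Erdos64}. Already for graphs, estimating $1-\pi(F)$ in general means estimating the chromatic number, which is NP-hard even within a factor $n^{1-\varepsilon}$~\cite{Zuckerman}. For covering $r$-graphs, in contrast, our proof gives a polynomial-time algorithm that computes $1-\pi(F)$ within a factor $(\log n)^{O(1)}$. We have not optimized the powers of $\log n$. Because of these factors, Theorem~\ref{thm:main} does not imply \eqref{eq:CHL} itself, and it does not decide the suggestion of Keevash~\cite{Keevash05} that complete hypergraphs maximize the Tur\'an density for a given number of edges.

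We now give some consequences. Write $f\approx g$ if $f/g$ and $g/f$ are both at most $(\log n)^{O(1)}$, and put $\rho(F)\coloneqq\max_{U\ne\emptyset}|F[U]|/|U|$. If $F$ has $m$ edges and maximum degree $\Delta$, then
\begin{equation}\label{eq:basic}
\frac{\rho(F)}{(4\log n)^r}\le D(F)\le\min\bigl\{(r-1)!\,\Delta,\ (r!\,m)^{(r-1)/r}\bigr\}.
\end{equation}
The upper bounds follow from $w_r\ge\max_jb_j$, together with $b_2\cdots b_r\le(r-1)!\,\Delta$ and $b_1\cdots b_r\le r!\,m$. For the lower bound, let $T$ contain one ordering of each edge of a densest $F[U]$. For $j=r,r-1,\ldots,1$ in turn, sort the members of $T_{j-1}$ into dyadic classes by their number of extensions in $T_j$. Retain the class with the most extensions in total. The resulting set has $b_1\cdots b_r\ge|F[U]|/(4\log n)^r$ and $w_r\le|U|$.

By \eqref{eq:basic}, Theorem~\ref{thm:main} recovers the bounds of Lu and Sz\'ekely and of Chen, Hou, and Liu up to logarithmic factors. It also gives the correct exponent for the fixed-size problem when the edges have restricted intersections.

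\begin{corollary}\label{cor:size}
Let $2\le t\le r$. If an $r$-graph $F$ has $m\ge2$ edges and every $t$-set lies in at most one edge, then $1-\pi(F)=\Omega\bigl(m^{-(t-1)/t}(\log m)^{-O(1)}\bigr)$. The exponent $(t-1)/t$ is optimal.
\end{corollary}

\begin{proof}
After deleting isolated vertices, we have $n\le rm$. Every $T$ satisfies $b_{t+1}\cdots b_r\le(r-t)!$ and $w_r\ge(b_1\cdots b_t)^{1/t}$, so $D(F)=O(m^{(t-1)/t})$. For optimality, take a Steiner system in which every $t$-set lies in exactly one edge. Such systems exist for infinitely many $n$~\cite{KeevashDesigns}. They are covering and have $\rho(F)\ge m/n=\Omega(m^{(t-1)/t})$.
\end{proof}

For triple systems the formula takes a particularly simple form.

\begin{corollary}\label{cor:triple}
Every covering $3$-graph $F$ with $n\ge3$ vertices satisfies $1-\pi(F)\approx1/\rho(F)$.
\end{corollary}

\begin{proof}
By \eqref{eq:basic}, it suffices to show $D(T)\le18\rho(F)$ for every $T$. We have $w_1=a_{0,1}$ and $a_{0,j}\le a_{0,1}a_{1,j}$, so the term $k=1$ can be omitted from the minimum in \eqref{eq:w}. Thus $w_2\ge a_{0,2}$, and either $w_3\ge a_{0,3}$ or $w_3\ge w_2b_3$. In the first case $T$ uses at most $3w_3$ vertices, so $|T|\le18\rho(F)w_3$. In the second case $D(T)\le b_2\le n-1\le6|F|/n$, because $F$ is covering.
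\end{proof}

This simpler formula fails by a power of $n$ when $r=4$, even if subsets of edges are counted along with the edges. Take disjoint sets $X,Y,Z$ of sizes $p^2,p^5,p^4$. Split $Y$ into blocks of size $p^2$, and assign each pair in $X$ to a block so that no block receives more than $p$ pairs. Take as edges all sets $\{x,x',y,z\}$ with $x,x'\in X$ distinct, $y$ in the block assigned to $\{x,x'\}$, and $z\in Z$. To make the $4$-graph covering, add an auxiliary $4$-graph of maximum degree $O(n)$ as in the proof of Corollary~\ref{cor:lagrangian} below. Here $n=\Theta(p^5)$. Charging each subset of an edge to a vertex of $Y$, or failing that of $Z$, or failing that of $X$, shows that every vertex set $U$ contains $O(n|U|)$ nonempty subsets of edges. However, the ordered edges $(x,x',y,z)$ give $b_1b_2b_3b_4=\Theta(p^{10})$ and $w_4\le p^4$. Hence $1-\pi(F)\le n^{-6/5+o(1)}$.

The \emph{Lagrangian} $\lambda(H)$ is the maximum of $\sum_{e\in H}\prod_{v\in e}x_v$ over probability vectors $x$ on $V(H)$. The \emph{Lagrangian density} $\pi_\lambda(F)$ is the supremum of $r!\,\lambda(H)$ over all $F$-free $r$-graphs $H$. It is the basic tool for Tur\'an problems on extensions of hypergraphs; see Norin and Yepremyan~\cite{NY}.

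\begin{corollary}\label{cor:lagrangian}
Every $r$-graph $F$ with $n$ vertices and at least one edge satisfies $1-\pi_\lambda(F)\approx1/(n+D(F))$.
\end{corollary}

\begin{proof}
The $F$-free hosts $K_{n-1}^{(r)}$ and $H$ from \eqref{eq:blowup} give the upper bound on $1-\pi_\lambda(F)$.

For the lower bound, identify $V(F)$ with $\mathbb Z_n$. For all $i\ne j$, choose an $r$-subset of $\{j,i,i+1,\ldots,i+r-1\}$ that contains $i$ and $j$. These sets form a covering $r$-graph $S$ of maximum degree $O(n)$, so $D(S)=O(n)$. Blow-ups of an $F$-free $r$-graph contain no copy of the covering $r$-graph $F\cup S$. Hence $\pi_\lambda(F)\le\pi(F\cup S)$, and it suffices to show that $D(F\cup S)\le2^r\max\{D(F),D(S)\}$.

Given a set $T$ of ordered edges of $F\cup S$, color each member by one of $F,S$ that contains it. Color the initial segments, from longest to shortest, by a majority color among their extensions by one vertex. Retain the members of $T$ all of whose initial segments have the color of the empty sequence. Each $b_j$ is at most halved, and no $a_{k,j}$ increases.
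\end{proof}

Several ingredients of the proof have earlier sources. Random constructions of Tur\'an systems go back to Frankl and R\"odl~\cite{FR}; ours marks initial segments of every length. The conditional failure probabilities $\gamma_k$ are those of Chen, Hou, and Liu~\cite{CHL}. Working with short random lists is the idea behind palette sparsification, due to Assadi, Chen, and Khanna~\cite{ACK}. Claim~\ref{clm:regular} is a version of a partition theorem of Alon, Newman, Shen, Tardos, and Vereshchagin~\cite{ANSTV}. Fox, Sankar, Simkin, Tidor, and Zhou~\cite{FSSTZ} used degeneracy parameters that count subsets of edges to bound Ramsey numbers, and Tur\'an numbers of $r$-partite $r$-graphs. The example above shows that such counts do not determine the order of $1-\pi(F)$. Bounds on Tur\'an densities in terms of intersection patterns were obtained by Chen, Liu, Yang, and Zhu~\cite{CLYZ}.

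\section{Proof of the main theorem}

It remains to prove Theorem~\ref{thm:finite}. Claim~\ref{clm:construction} constructs a dense $F$-free host. For the opposite bound, we give each vertex of $F$ a short list of random images in the host. We then discard a few entries from each list so that no remaining choice sends an edge of $F$ to a non-edge. The numbers of discarded entries simply add up, so different parts of $F$ can be treated separately, each with its own vertex order. Claim~\ref{clm:regular} splits $F$ into few regular parts. Claim~\ref{clm:order} finds an order and a sequence of thresholds for each part, and Claim~\ref{clm:discard} shows that these thresholds discard few entries.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $F$ have $n$ vertices and at least one edge, and put $D\coloneqq D(F)$. We begin with the construction.

\begin{claim}\label{clm:construction}
Let $N\ge n$ and $L\coloneqq24r\log N$. There is an $F$-free $r$-graph on $[N]$ that misses at most a proportion $2\,r!\,L^r/D$ of all $r$-sets.
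\end{claim}

\begin{proof}
Choose $T$ with $D(T)=D$. For $j=1,\ldots,r$ in turn, discard members of $T$ until every member of $T_{j-1}$ has exactly $b_j$ extensions in $T_j$. This preserves each $b_j$ and increases no $a_{k,j}$, so we still have $D(T)=D$. Now $a_{j-1,j}=b_j$, and \eqref{eq:w} gives
\begin{equation}\label{eq:growth}
w_{j-1}\le w_j\le w_{j-1}b_j.
\end{equation}

For each $j\in[r]$, mark each sequence in $[N]^j$ with probability
\[
p_j\coloneqq\min\left\{1,\frac{Lw_j}{w_{j-1}b_j}\right\},
\]
making all choices independently. Call an $r$-sequence \emph{fully marked} if all its nonempty initial segments are marked. Let $H$ consist of the $r$-subsets of $[N]$ that have no fully marked ordering. A given $r$-set is missing from $H$ with probability at most
\[
r!\,p_1\cdots p_r\le\frac{r!\,L^rw_r}{b_1\cdots b_r}=\frac{r!\,L^r}{D}.
\]
By Markov's inequality, $H$ has the required size with probability at least $1/2$.

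For $P\subseteq T_{j-1}$, write $V_j(P)\coloneqq\bigcup_{\sigma\in P}V_j(\sigma)$. A \emph{test at level $j$} is a pair $(P,\varphi)$ such that
\[
P\subseteq T_{j-1},\qquad |P|=w_{j-1},\qquad |V_j(P)|\le w_j,
\]
and $\varphi$ is an injection into $[N]$ from the set of vertices that occur in $P$ or in $V_j(P)$. The members of $P$ have $w_{j-1}b_j$ extensions in $T_j$, and $\varphi$ maps these to distinct sequences. The test is \emph{passed} if at least $w_j$ of these sequences are marked.

If $p_j=1$, every test at level $j$ is passed, by \eqref{eq:growth}. Otherwise the number of marked sequences is binomial with mean $Lw_j$. By Chernoff's bound, the test then fails with probability at most $\mathrm e^{-Lw_j/8}\le N^{-3rw_j}$. There are at most $N^{rw_j}$ choices for $P$. The domain of $\varphi$ has at most $rw_j$ elements, so there are at most $N^{rw_j}$ choices for $\varphi$. Thus some test fails with probability at most $rN^{-r}<1/2$. Fix an outcome in which all tests are passed and $H$ has the required size.

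Let $\varphi\colon V(F)\to[N]$ be any injection. Starting from $P_0\coloneqq T_0$, we find sets $P_j\subseteq T_j$ of size $w_j$ whose members extend members of $P_{j-1}$ and are mapped to marked sequences. Suppose that $P_0,\ldots,P_{j-1}$ have been found. For every $k<j$, each member of $P_{j-1}$ begins with a member of $P_k$. Therefore
\[
|V_j(P_{j-1})|\le\min_{0\le k<j}w_ka_{k,j}\le w_j.
\]
So $P_{j-1}$ and the restriction of $\varphi$ form a test, and since it is passed, we obtain $P_j$. Every member of $P_r$ is an ordered edge of $F$ with a fully marked image. Hence $\varphi$ is not an embedding.
\end{proof}

This proves the upper bound in Theorem~\ref{thm:finite}. For the lower bound, set
\[
\Lambda\coloneqq\lfloor r\log n\rfloor+1,\qquad
R\coloneqq4(2r)^r\Lambda^{2^r},\qquad
A\coloneqq4\Lambda,\qquad
K\coloneqq(R\Lambda+2)A,\qquad
M\coloneqq RAK.
\]
Each of these numbers is at most $(\log n)^{O(1)}$.

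Let $T$ be a nonempty set of ordered edges. For $e\in T$ and $J\subseteq[r]$, let $d_T(e,J)$ be the number of members of $T$ that agree with $e$ in all positions of $J$. Put $\Delta_J\coloneqq\max_{e\in T}d_T(e,J)$, so that $\Delta_\emptyset=|T|$ and $\Delta_{[r]}=1$. Call $T$ \emph{regular} if $T\subseteq U_1\times\cdots\times U_r$ for some pairwise disjoint sets $U_1,\ldots,U_r\subseteq V(F)$, and
\begin{equation}\label{eq:regular}
\Delta_J/R\le d_T(e,J)\le\Delta_J
\qquad\text{for all }e\in T\text{ and }J\subseteq[r].
\end{equation}

\begin{claim}\label{clm:regular}
The edges of $F$ can be partitioned into at most $R\Lambda$ classes, each of which becomes a regular set when its edges are suitably ordered.
\end{claim}

\begin{proof}
We show that every nonempty $F'\subseteq F$ contains such a class of size at least $|F'|/R$. Since $|F|(1-1/R)^{R\Lambda}<1$, repeatedly removing these classes proves the claim.

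A random partition of $V(F)$ shows that there are disjoint sets $U_1,\ldots,U_r$ such that at least $|F'|/r^r$ edges of $F'$ meet all of them. Regard these edges as a set $S\subseteq U_1\times\cdots\times U_r$. Each $\lfloor\log d_S(e,J)\rfloor$ takes at most $\Lambda$ values. Hence there are numbers $d_J$ and a set $S'\subseteq S$ with $|S'|\ge|S|/\Lambda^{2^r}$ such that
\[
d_J\le d_S(e,J)<2d_J
\qquad\text{for all }e\in S'\text{ and }J\subseteq[r].
\]
In particular, the members of $S'$ have at most $|S|/d_J$ distinct projections to $J$.

Now delete members of $S'$ as follows. Whenever, for some $J$, a projection to $J$ is shared by a positive number of remaining members that is less than $d_J/(2^{r+1}\Lambda^{2^r})$, delete those members. Each projection is used at most once, so in total we delete at most
\[
\sum_{J\subseteq[r]}\frac{|S|}{d_J}\cdot\frac{d_J}{2^{r+1}\Lambda^{2^r}}\le\frac{|S'|}2
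\]
members. The remaining set $T$ has size at least $|F'|/(2r^r\Lambda^{2^r})\ge|F'|/R$. It satisfies $d_J/(2^{r+1}\Lambda^{2^r})\le d_T(e,J)<2d_J$ for all $e\in T$ and all $J$, which implies \eqref{eq:regular}.
\end{proof}

The next claim connects the embedding with the construction. It orders the positions greedily, in the manner of a shortest-path algorithm.

\begin{claim}\label{clm:order}
Let $T$ be regular. After a permutation of the $r$ positions, there are positive numbers $\theta_0,\ldots,\theta_r$ with $\theta_0=|T|$ and $\theta_r\le R^{2r}D$ such that
\begin{equation}\label{eq:theta}
\theta_k\,\frac{\Delta_{[k]\cup\{j\}}}{\Delta_{[k]}}\le\theta_j
\qquad\text{for all }0\le k<j\le r.
\end{equation}
\end{claim}

\begin{proof}
Put $\theta_0\coloneqq|T|$, and suppose that positions $1,\ldots,j-1$ and the numbers $\theta_0,\ldots,\theta_{j-1}$ have been chosen. Give each remaining position $i$ the score
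\[
\max_{0\le k<j}\theta_k\,\frac{\Delta_{[k]\cup\{i\}}}{\Delta_{[k]}}.
\]
Choose a position of largest score, rename it $j$, and let $\theta_j$ be its score. Then \eqref{eq:theta} holds, with equality for at least one $k$ for each $j$.

The sequence $\theta_0,\ldots,\theta_r$ is nonincreasing. Indeed, consider the maximum that defines $\theta_{j+1}$. The term with $k=j$ is at most $\theta_j$, because $\Delta_{[j+1]}\le\Delta_{[j]}$. The terms with $k<j$ were part of the score of the same position at step $j$, so they are at most $\theta_j$ by the greedy choice.

We now estimate $D(T)$ for this order. By \eqref{eq:regular},
\[
a_{k,j}\le\frac{R\,\Delta_{[k]}}{\Delta_{[k]\cup\{j\}}}
\qquad\text{and}\qquad
b_j\ge\frac{\Delta_{[j-1]}}{R\,\Delta_{[j]}}.
\]
The second inequality gives $b_1\cdots b_r\ge|T|/R^r$. We show by induction that $w_j\le R^j|T|/\theta_j$. This is clear for $j=0$. For $j\ge1$, monotonicity gives $w_{j-1}\le R^{j-1}|T|/\theta_j$. Moreover, if $k$ attains equality in \eqref{eq:theta}, then
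\[
w_ka_{k,j}\le\frac{R^k|T|}{\theta_k}\cdot\frac{R\,\Delta_{[k]}}{\Delta_{[k]\cup\{j\}}}=\frac{R^{k+1}|T|}{\theta_j}.
\]
By \eqref{eq:w}, these two bounds complete the induction. Consequently $D\ge D(T)\ge\theta_r/R^{2r}$.
\end{proof}

Put
\[
q\coloneqq\frac1{2M^rR^{2r}D},
\]
and let $H$ be an $r$-graph with $N\ge nK^2$ vertices and at least $(1-q)\binom Nr$ edges. It suffices to show that $H$ contains $F$.

Define $\gamma_r(x_1,\ldots,x_r)$ to be $1$ if the $x_i$ are distinct vertices of $H$ that do not form an edge, and $0$ otherwise. For $k=r,r-1,\ldots,1$, define
\begin{equation}\label{eq:average}
\gamma_{k-1}(x_1,\ldots,x_{k-1})\coloneqq\frac1N\sum_{x\in V(H)}\gamma_k(x_1,\ldots,x_{k-1},x).
\end{equation}
Then $\gamma_0\le q$.

Give each vertex of $F$ its own set of $K$ \emph{slots}, and give each slot $u$ an independent uniform \emph{label} $X_u\in V(H)$. A \emph{lift} of a sequence $(v_1,\ldots,v_k)$ of vertices is a sequence $\tau=(u_1,\ldots,u_k)$ in which $u_i$ is a slot of $v_i$. For such a lift, write $\gamma(\tau)\coloneqq\gamma_k(X_{u_1},\ldots,X_{u_k})$.

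We use one concentration bound. If $\xi_1,\xi_2,\ldots$ are finitely many independent random variables with values in $[0,B]$, then
\begin{equation}\label{eq:tail}
\sum_i\E\xi_i\le B
\qquad\text{implies}\qquad
\Prb\Bigl[\sum_i\xi_i>AB\Bigr]\le\mathrm e^{2-A}.
\end{equation}
This follows from Markov's inequality and $\E\,\mathrm e^{\xi_i/B}\le\exp(2\E\xi_i/B)$.

\begin{claim}\label{clm:discard}
Let $T$ be regular. With probability at least $1-rn\,\mathrm e^{2-A}$, one can discard at most $A$ slots of each vertex so that $\gamma(\tau)=0$ for every lift $\tau$ of a member of $T$ that uses no discarded slot.
\end{claim}

\begin{proof}
Order the positions and choose $\theta_0,\ldots,\theta_r$ as in Claim~\ref{clm:order}, with $T\subseteq U_1\times\cdots\times U_r$. We proceed in $r$ rounds. In round $k$, expose the labels of all slots of vertices in $U_k$. For each such slot $u$, put
\[
Y(u)\coloneqq\sum_\tau\gamma(\tau),
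\]
where $\tau$ ranges over the lifts of members of $T_k$ that end in $u$ and whose first $k-1$ slots were kept. Keep $u$ if
\begin{equation}\label{eq:keep}
\Delta_{[k]}Y(u)\le qM^k\theta_k,
\end{equation}
and discard it otherwise. Conditional on the earlier rounds, both $Y(u)$ and this decision depend only on $X_u$.

Call a lift \emph{kept} if all its slots are kept. If $\tau$ is a kept lift of a member of $T$ and $u$ is its last slot, then
\[
\gamma(\tau)\le Y(u)\le qM^r\theta_r\le\tfrac12,
\]
so $\gamma(\tau)=0$. It remains to bound the number of discarded slots.

Fix $j\in[r]$ and $v\in U_j$. For $0\le k<j$, define
\[
Z_k\coloneqq\sum_{\substack{e\in T\\e_j=v}}\ \sum_{\substack{\tau\text{ a kept lift}\\\text{of }(e_1,\ldots,e_k)}}\gamma(\tau).
\]
This quantity is determined by the first $k$ rounds. We show that, with high probability,
\begin{equation}\label{eq:Z}
Z_k\le AqM^k\theta_j
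\qquad\text{for all }0\le k<j.
\end{equation}
For $k=0$, we have $Z_0\le q\Delta_{\{j\}}\le q\theta_j$ by \eqref{eq:theta}.

Let $1\le k<j$, and condition on an outcome of the first $k-1$ rounds for which \eqref{eq:Z} holds for $k-1$. Write $Z_k=\sum_u\xi_u$, where $u$ ranges over the slots exposed in round $k$ and $\xi_u$ is the contribution of the lifts ending in $u$. These variables are independent, and $\xi_u=0$ if $u$ is discarded. Each lift occurs in $Z_k$ for at most $\Delta_{[k]\cup\{j\}}$ choices of $e$. Thus, if $u$ is kept, \eqref{eq:keep} and \eqref{eq:theta} give
\[
\xi_u\le\Delta_{[k]\cup\{j\}}Y(u)
\le qM^k\theta_k\,\frac{\Delta_{[k]\cup\{j\}}}{\Delta_{[k]}}
\le qM^k\theta_j.
\]
Each lift counted in $Z_{k-1}$ has $K$ extensions by a slot of $e_k$. Ignoring the requirement that this slot be kept and using \eqref{eq:average}, we obtain
\[
\sum_u\E\xi_u\le KZ_{k-1}\le KAqM^{k-1}\theta_j\le qM^k\theta_j.
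\]
By \eqref{eq:tail} with $B=qM^k\theta_j$, the bound \eqref{eq:Z} fails for $k$ with conditional probability at most $\mathrm e^{2-A}$.

Finally, condition on an outcome of the first $j-1$ rounds for which \eqref{eq:Z} holds. For a slot $u$ of $v$, equation \eqref{eq:average} gives
\[
\E Y(u)=\sum_{\substack{\sigma\in T_j\\\sigma_j=v}}\ \sum_{\substack{\tau\text{ a kept lift}\\\text{of }(\sigma_1,\ldots,\sigma_{j-1})}}\gamma(\tau).
\]
By \eqref{eq:regular}, every $\sigma\in T_j$ is an initial segment of at least $\Delta_{[j]}/R$ members of $T$. Hence
\[
\Delta_{[j]}\,\E Y(u)\le RZ_{j-1}\le RAqM^{j-1}\theta_j=\frac{qM^j\theta_j}{K}.
\]
By Markov's inequality, $u$ is discarded with probability at most $1/K$. The decisions for the $K$ slots of $v$ are independent. Therefore \eqref{eq:tail} with $B=1$ shows that more than $A$ of them are discarded with conditional probability at most $\mathrm e^{2-A}$.

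We have considered at most $r$ exceptional events for each vertex, so the union bound proves the claim.
\end{proof}

Let $s\le R\Lambda$ be the number of classes given by Claim~\ref{clm:regular}. Apply Claim~\ref{clm:discard} separately to each class, using the same labels throughout. To ensure injectivity, order $V(F)$ arbitrarily and also discard each slot whose label appears on a slot of an earlier vertex. Conditional on the labels at the earlier vertices, the slots of a given vertex are discarded in this step independently, each with probability at most $nK/N\le1/K$. By \eqref{eq:tail}, the vertex loses more than $A$ slots in this step with probability at most $\mathrm e^{2-A}$.

Since $s\le|F|<n^r$ and $A\ge4r\log n$, the total probability of failure is at most
\[
(s+1)rn\,\mathrm e^{2-A}\le\mathrm e^2r\,n^{1-4r}<1.
\]
In a successful outcome, each vertex loses at most $(s+1)A<K$ slots. Choose a remaining slot of each vertex, and map the vertex to the label of that slot. This map is injective, and $\gamma_r$ vanishes on the image of every edge of $F$. It is therefore an embedding of $F$ in $H$.

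Thus $1-\ex(N,F)/\binom Nr\ge q$ for all $N\ge nK^2$. As $K$, $M$, and $R$ are at most $(\log n)^{O(1)}$, the lower bound in Theorem~\ref{thm:finite} follows.
\end{proof}

\emph{Remark.} For fixed $r$, the procedures in Claims~\ref{clm:regular} and~\ref{clm:order} run in polynomial time, since the random vertex partition can be found by the method of conditional expectations. Let $\theta$ be the largest value of $\theta_r$ over the resulting classes. The embedding argument uses only $qM^r\theta\le1/2$, so $1-\pi(F)\ge1/(2M^r\theta)$. If $F$ is covering, then $\theta\le R^{2r}D$ and \eqref{eq:blowup} give $1-\pi(F)=O(R^{2r}(\log n)^r/\theta)$. Hence $1-\pi(F)\approx1/\theta$, which gives the algorithm mentioned in the introduction.

\section*{Declaration on the use of AI}
The proofs and the text of this paper were produced by an AI system. They have not been formally verified.

\begin{thebibliography}{99}
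\small

\bibitem{ANSTV}
N.~Alon, I.~Newman, A.~Shen, G.~Tardos, and N.~Vereshchagin.
Partitioning multi-dimensional sets in a small number of ``uniform'' parts.
\emph{European J. Combin.}, 28:134--144, 2007.

\bibitem{ACK}
S.~Assadi, Y.~Chen, and S.~Khanna.
Sublinear algorithms for $(\Delta+1)$ vertex coloring.
In \emph{Proceedings of SODA 2019}, pages 767--786.

\bibitem{CHL}
S.~Chen, X.~Hou, and X.~Liu.
Improved Sidorenko bound for hypergraph Tur\'an densities.
arXiv:2610.18944, 2026.

\bibitem{CLYZ}
Y.~Chen, X.~Liu, N.~Yang, and T.~Zhu.
Upper bounds on Tur\'an densities via extremal set theory.
arXiv:2606.02135, 2026.

\bibitem{deCaen}
D.~de Caen.
Extension of a theorem of Moon and Moser on complete subgraphs.
\emph{Ars Combin.}, 16:5--10, 1983.

\bibitem{Erdos64}
P.~Erd\H{o}s.
On extremal problems of graphs and generalized graphs.
\emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{ESi}
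P.~Erd\H{o}s and M.~Simonovits.
A limit theorem in graph theory.
\emph{Studia Sci. Math. Hungar.}, 1:51--57, 1966.

\bibitem{ESt}
P.~Erd\H{o}s and A.~H. Stone.
On the structure of linear graphs.
\emph{Bull. Amer. Math. Soc.}, 52:1087--1091, 1946.

\bibitem{FSSTZ}
J.~Fox, M.~Sankar, M.~Simkin, J.~Tidor, and Y.~Zhou.
Ramsey and Tur\'an numbers of sparse hypergraphs.
arXiv:2401.00359.

\bibitem{FR}
P.~Frankl and V.~R\"odl.
Lower bounds for Tur\'an's problem.
\emph{Graphs Combin.}, 1:213--216, 1985.

\bibitem{JPILY}
G.~Jeong, S.~Park, S.~Im, J.~Lee, and H.~Yang.
A new upper bound for the Tur\'an density of the tetrahedron.
arXiv:2609.27495, 2026.

\bibitem{KNS}
G.~Katona, T.~Nemetz, and M.~Simonovits.
On a problem of Tur\'an in the theory of graphs.
\emph{Mat. Lapok}, 15:228--238, 1964.

\bibitem{Keevash05}
P.~Keevash.
The Tur\'an problem for hypergraphs of fixed size.
\emph{Electron. J. Combin.}, 12:N11, 2005.

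\bibitem{KeevashSurvey}
P.~Keevash.
Hypergraph Tur\'an problems.
In \emph{Surveys in Combinatorics 2011}, pages 83--139. Cambridge University Press, 2011.

\bibitem{KeevashDesigns}
P.~Keevash.
The existence of designs.
arXiv:1401.3665, 2014.

\bibitem{LS}
L.~Lu and L.~Sz\'ekely.
Using Lov\'asz Local Lemma in the space of random injections.
\emph{Electron. J. Combin.}, 14:R63, 2007.

\bibitem{NY}
S.~Norin and L.~Yepremyan.
Tur\'an numbers of extensions.
\emph{J. Combin. Theory Ser. A}, 155:476--492, 2018.

\bibitem{Sid81}
A.~F. Sidorenko.
Systems of sets that have the $T$-property.
\emph{Moscow Univ. Math. Bull.}, 36:22--26, 1981.

\bibitem{Sid89}
A.~F. Sidorenko.
Extremal combinatorial problems in spaces with continuous measure.
\emph{Issled. Operatsii i ASU}, 34:34--40, 1989.

\bibitem{Zuckerman}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
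\emph{Theory Comput.}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
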